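\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathsf V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Benefit-to-cost rules on regular graphs at a fixed intensity of selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the benefit-to-cost rules of Ohtsuki, Hauert, Lieberman and Nowak for the death--birth and imitation updatings when the intensity of selection $w$ does not shrink with the population size. On every regular graph and from every configuration, the fixation probability of cooperators is given by Kimura's formula, with errors in its parameters that are controlled by absolute constants. Hence both rules hold uniformly in the size, degree and geometry of the graph once payoffs are a small fraction of fitness, outside a window of ratios $b/c$ of width $O(w)$. We show that a window of this order cannot be avoided. The method also gives the rules on infinite regular graphs, takeover under subexponential growth, and a rule for graphs that are not regular.
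\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove the benefit-to-cost rules of Ohtsuki, Hauert, Lieberman and Nowak \cite{OHLN} for an intensity of selection that stays fixed as the population grows.

We first recall the games. Let $G$ be a connected simple $k$-regular graph with vertex set $\V$ and $N\le\infty$ vertices. A configuration $\xi\in\{1,0\}^{\V}$ marks cooperators by $1$ and defectors by $0$. We write $|\xi|$ for the number of cooperators, $\widehat\xi=1-\xi$, and $\mathbf 1,\mathbf 0$ for the constant configurations. Given a real benefit $b$, a real cost $c$ and an intensity of selection $w\in[0,1)$, the fitness at $x$ is
\[
1-w+w\Big(b\sum_{y\sim x}\xi(y)-ck\,\xi(x)\Big).
\]
Each vertex is updated at rate one. Under the \emph{death--birth updating} it copies a neighbor chosen with probability proportional to fitness. Under the \emph{imitation updating} the choice is made among the neighbors and the vertex itself.

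Let $\rho(\xi)$ be the probability that the cooperators never die out. On a finite graph this is their fixation probability, and we write $\rho(\mathbf u_n)$ for its average over the configurations with $n$ cooperators. As in \cite{C13}, selection \emph{strongly favors} (resp., \emph{opposes}) cooperation if $\rho(\mathbf u_n)>n/N$ (resp., $<n/N$) for all $1\le n\le N-1$. Put $\delta=w/(1-w)$ and
\[
\theta=\begin{cases}\delta(b-kc)&\text{(death--birth)},\\[2pt]
\delta\frac{k}{k+1}\big(b-(k+2)c\big)&\text{(imitation)},\end{cases}
\qquad
\Delta=\frac{N\theta-2\delta k(b-c)}{N-1}.
\]
The rules of \cite{OHLN} predict that on large graphs the sign of $\theta$ decides whether cooperation is favored. The main theorem of Chen \cite{C13} states that on each finite regular graph
\begin{equation}\label{chen}
\rho(\mathbf u_n)=\frac nN+\frac{n(N-n)}{2N}\,\Delta+O(w^2)\qquad(w\to0),
\end{equation}
with a constant that depends on the graph. This proves the rules if $w$ is chosen after $G$.

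The first-order term has since been found for all initial configurations by Chen, McAvoy and Nowak \cite{CMN}, and for general graphs in \cite{A+,MA}. Chen \cite{C18} showed that the first-order test is valid for $w$ up to order $1/N$. He also obtained a Wright--Fisher limit in that regime, under mixing conditions. Scaling limits of the density for $1/N\ll w\ll1$ are proved on tori in \cite{CD} and on further families of graphs in \cite{C21}. For fixed $w$, cycles are exactly solvable \cite{ON}, and Cox, Durrett and Perkins \cite{CDP} proved the death--birth rule on $\mathbb Z^d$, $d\ge3$, for small $w$. We know of no result for general regular graphs in which $w$ is independent of $N$. The order of the two limits can matter even in well-mixed populations \cite{SA}.

To state our result, set
\[
\eps=\delta k(|b|+|c|),\qquad \alpha=\delta(|b|+k|c|).
\]
Thus $\eps$ bounds the ratio of payoff to baseline fitness, and
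\begin{equation}\label{scales}
\eps/k\le\alpha\le\eps,\qquad|\theta|\le2\alpha .
\end{equation}
Let $P$ be the transition kernel of the simple random walk. Let $R=\lambda P+(1-\lambda)I$, where $\lambda=1$ for death--birth and $\lambda=k/(k+1)$ for imitation. Define
\[
M=\delta k(I+R)(bP-cI),\qquad
n^*(\xi)=|\xi|-\frac12\sum_{x,y}\xi(x)M(x,y)\widehat\xi(y).
\]
Finally, recall Kimura's function \cite{K},
\[
g_t(y)=\frac{1-e^{-ty}}{1-e^{-tN}},\qquad g_0(y)=\frac yN .
\]
If $N=\infty$, we read $g_t(y)=1-e^{-ty}$ for $t>0$ and $g_t=0$ for $t\le0$. In the statements below, $\eps_0>0$ and $C<\infty$ are \emph{absolute} constants.

\begin{thmi}\label{T1}
Let $G$ be any connected $k$-regular graph, finite or infinite. Consider either updating and suppose that $\eps\le\eps_0$. Then for every configuration $\xi$ with $n<\infty$ cooperators, $\rho(\xi)=g_t(y)$ for some $t$ and $y\in[0,N]$ such that
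\[
|t-\theta|\le C\eps\alpha,\qquad |y-n^*(\xi)|\le C\eps^2\min(n,N-n).
\]
Moreover, $|n^*(\xi)-n|\le C\eps\min(n,N-n)$.
\end{thmi}

There is no restriction on $wN$ and no mixing assumption. The first corollary makes the error in \eqref{chen} explicit. It also shows that the sign of $\Delta$ remains decisive when that error is much larger than the first-order term.

\begin{cori}\label{C1}
Suppose that $N<\infty$ and $\eps\le\eps_0$.
\begin{enumerate}
\item For $1\le n\le N-1$,
\[
\Big|\rho(\mathbf u_n)-\frac nN-\frac{n(N-n)}{2N}\Delta\Big|\le C\alpha^2n(N-n).
\]
\item If $\Delta>C\eps\alpha$ (resp., $\Delta<-C\eps\alpha$), then selection strongly favors (resp., opposes) cooperation.
\end{enumerate}
\end{cori}

The ratio $\gamma=|\theta|/\alpha$ does not depend on $w$. It measures the relative distance of $b/c$ from the cutoff $k$ or $k+2$.

\begin{cori}\label{C2}
Suppose that $\theta\ne0$ and $\eps\le\gamma/C$.
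\begin{enumerate}
\item On every $k$-regular graph with $Ck/\gamma\le N<\infty$, selection strongly favors cooperation if $\theta>0$ and strongly opposes it if $\theta<0$.
\item For any $N\le\infty$ and a single cooperator at any vertex,
\[
\rho=\big(1+O(\eps/\gamma)\big)\frac{\theta}{1-e^{-\theta N}}\quad\text{if }\theta>0,
\qquad \rho\le e^{-|\theta|(N-2)/2}\quad\text{if }\theta<0,
\]
with an absolute implied constant.
\end{enumerate}
\end{cori}

These statements leave out a window of ratios $b/c$ of width $O(w)$. On cycles the cutoffs do not move with $w$ \cite{ON}, so one may hope that the rules are exact on all large regular graphs. This is false, however small $w>0$ is.

\begin{thmi}\label{T2}
Consider the death--birth updating with $c=1$. For infinitely many $k$, there are $A,w_0>0$ and connected $k$-regular graphs with $N_j\to\infty$ vertices such that
\[
\rho(\mathbf u_1)\le2e^{-Aw^2N_j}\quad\text{and}\quad 1-\rho(\mathbf u_{N_j-1})\le2e^{-Aw^2N_j}
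\]
for all $j$, all $0<w\le w_0$ and all $b$ with $|b-k|\le Aw$.
\end{thmi}

For large $j$, both halves of the rule therefore fail in this window. In particular, for these $k$ the quantity $C\eps\alpha$ in Theorem~\ref{T1} and Corollary~\ref{C1}(2) cannot be replaced by $o(w^2)$.

Our last result needs no regularity. Give the edges of a connected, locally finite, simple graph symmetric weights $\omega(x,y)>0$, with $\pi(x):=\sum_y\omega(x,y)\le1$, and put $P(x,y)=\omega(x,y)/\pi(x)$. Fix real $a,\kappa$ and $\lambda\in[\frac12,1]$, and let
\begin{equation}\label{general}
F=1+aP\xi-\kappa\xi,\qquad R=\lambda P+(1-\lambda)I,\qquad\eps=|a|+|\kappa| .
\end{equation}
At rate one, $x$ copies a vertex $y$ chosen with probability proportional to $R(x,y)F(y)$. Set
\[
M=(I+R)(aP-\kappa I),\qquad\theta(x)=M(x,x)=\lambda aP^2(x,x)-(2-\lambda)\kappa .
\]
The games above are the case $\omega=1/k$, $a=\delta kb$, $\kappa=\delta kc$, in which $\theta(x)\equiv\theta$. A graph has \emph{subexponential growth} if $\sum_xe^{-r\,d(o,x)}<\infty$ for all $r>0$, where $o$ is a fixed vertex and $d$ is the graph distance. Finite graphs are included.

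\begin{thmi}\label{T3}
Let the graph have subexponential growth and let $\eps\le\eps_0$. Suppose that for some $\vartheta>C\eps^2$ we have $\theta(x)+\theta(y)\ge2\vartheta$ on every edge. Then almost surely each vertex flips finitely often and the process converges to $\mathbf 1$ or $\mathbf 0$. Started from any $\xi$, it converges to $\mathbf 0$ with probability at most
\[
\exp\Big(-\frac{\vartheta}{32}\sum_x\pi(x)\xi(x)\Big).
\]
If instead $\theta(x)+\theta(y)\le-2\vartheta$ on every edge, the same holds with the two types exchanged.
\end{thmi}

On a regular graph, $\theta$ is of order $w$ off the cutoff, while $\eps^2$ is of order $w^2$. This gives the following extension of the rule in \cite{CDP}, which covers $\mathbb Z^d$ for every $d\ge1$.

\begin{cori}\label{C3}
Fix $k,b,c$ and either updating, with $\theta>0$ (resp., $\theta<0$). There is $w_0>0$ such that the following holds for $0<w\le w_0$ on every infinite connected $k$-regular graph of subexponential growth. If there are infinitely many cooperators (resp., defectors) initially, then almost surely each vertex is eventually of that type forever.
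\end{cori}

\begin{rmk}
(1) The growth condition cannot be dropped; see Remark~\ref{tree}.

(2) On graphs that are not regular, \eqref{general} is the model with averaged payoffs of \cite{A+}. Theorem~\ref{T3} locates the cutoff whenever $P^2(x,x)+P^2(y,y)$ is constant over edges. For example, on $(d_1,d_2)$-biregular bipartite graphs the death--birth cutoff is $a/\kappa=2d_1d_2/(d_1+d_2)$, the average degree. The theorem says nothing when $\theta(x)+\theta(y)$ changes sign.

(3) We do not treat strong selection ($\eps>\eps_0$) or general $2\times2$ games, and we do not determine the best dependence of the window on $k$.
\end{rmk}

The proofs view each game as a voter model whose conductances depend on the configuration. We construct a function close to $|\xi|$ whose drift is almost $\theta/2$ times the total flip rate, in \emph{every} configuration. Its quadratic variation grows at almost the total flip rate, so the geometry of the graph essentially only changes the clock. The quadratic part of this function is the local term that \cite{CMN} finds by duality in the first-order coefficient. Adding correctors is the classical perturbed test function method \cite{Ku}, and exponential martingales are standard for constant fitness (cf.\ \cite{LHN}). What is new is the pointwise control of the drift under the game dynamics.

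Section~\ref{S2} proves the basic drift identity, and Section~\ref{S3} adds a cubic correction that makes the error uniform in $k$. Theorem~\ref{T1} and its corollaries are proved in Section~\ref{S4}, Theorem~\ref{T2} in Section~\ref{S5}, and Theorem~\ref{T3} in Section~\ref{S6}.

\section{The games as weighted voter models}\label{S2}

We work in the setting \eqref{general}. Implied constants are absolute, except in Section~\ref{S5}, and $\eps_0$ is decreased finitely many times without comment. Products of functions on $\V$ are pointwise. For a configuration $\xi$, write
\[
v=P\xi,\qquad z=\xi-v,\qquad\sigma=1-2\xi,\qquad f=av-\kappa\xi=F-1 .
\]
Let $q(x)$ be the flip rate at $x$. The signed rate $J=\sigma q$ is
\begin{equation}\label{J}
J(x)=\frac{\lambda}{RF(x)}\sum_yP(x,y)F(y)\,[\xi(y)-\xi(x)].
\end{equation}
Since $|f|\le\eps$ and $|z(x)|=\sum_yP(x,y)|\xi(y)-\xi(x)|$,
\begin{equation}\label{q}
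q=\lambda(1+O(\eps))|z| .
\end{equation}
The generator is $Lh=\sum_xq(x)\nabla_xh$. Here $\nabla_xh=h(\xi^x)-h(\xi)$, and $\xi^x$ is $\xi$ flipped at $x$. On infinite graphs the process exists by \cite[Theorem I.3.9]{L}, and continuous functions with $\sum_x\sup_\xi|\nabla_xh|<\infty$ are in the domain of $L$. Writing $F$ in terms of $\widehat\xi$ shows that the process $(\widehat\xi_s)$ is again of the form \eqref{general}, with parameters
\begin{equation}\label{swap}
(a',\kappa')=-\frac{(a,\kappa)}{1+a-\kappa}.
\end{equation}

\begin{prop}\label{drift}
Let $r\in[0,1]$, and let $\psi>0$ satisfy $\psi(x)\le e^r\psi(y)$ for all $x\sim y$. Assume that $\psi$ is summable or that $|\xi|<\infty$. Put
\[
\Phi^\psi=\sum_x\psi(x)\pi(x)\xi(x)\big[1+\tfrac12M\xi(x)\big],\qquad W^\psi=\sum_x\psi(x)\pi(x)q(x).
\]
Then
\begin{align}
\nabla_x\Phi^\psi&=\psi(x)\pi(x)\big[\sigma(x)(1+M\xi(x))+\tfrac12\theta(x)+O(r\eps)\big],\label{inc}\\
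L\Phi^\psi&=\sum_x\psi(x)\pi(x)\big[\tfrac12\theta(x)q(x)-J(x)f(x)\,Rf(x)\big]+O(rW^\psi).\label{Lpsi}
\end{align}
\end{prop}

\begin{proof}
As $M$ is a polynomial in $P$, we have $\pi(y)M(y,x)=\pi(x)M(x,y)$. Hence
\[
\frac{\nabla_x\Phi^\psi}{\pi(x)}=\sigma(x)\Big[\psi(x)+\sum_y\frac{\psi(x)+\psi(y)}2M(x,y)\xi(y)\Big]+\frac12\psi(x)\theta(x).
\]
The kernel $M$ has range two and $\sum_y|M(x,y)|\le2\eps$, so \eqref{inc} follows. Next,
\[
1+M\xi=1+f+Rf=F\,RF-f\,Rf .
\]
By \eqref{J}, the symmetry of $\omega$ and \eqref{q},
\begin{align*}
&\sum_x\psi(x)\pi(x)J(x)F(x)\,RF(x)\\
&\qquad=\frac\lambda2\sum_{x,y}\omega(x,y)F(x)F(y)[\psi(x)-\psi(y)][\xi(y)-\xi(x)]=O(rW^\psi).
\end{align*}
Multiplying \eqref{inc} by $q(x)$ and summing gives \eqref{Lpsi}.
\end{proof}

\section{Correction}\label{S3}

In this section and the next, $G$ is $k$-regular and $n=|\xi|<\infty$. Write $\ip{\cdot}{\cdot}$ for the inner product of counting measure. Let $\Phi$ and $W=\sum_xq(x)$ be the functions of Proposition~\ref{drift} for $\psi\equiv1$. Taking $r=0$ there gives the exact identity
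\begin{equation}\label{exact}
L\Phi=\frac\theta2W-\ip{J}{f\,Rf}.
\end{equation}
The last term is $O(\eps^2W)$, which would suffice for fixed $k$. We now reduce it to $O(\eps\alpha W)$, which can be $k$ times smaller.

By \eqref{q}, $W$ is comparable to $\sum|z|$. Also
\[
\sum|z|=2\ip{\xi}{P\widehat\xi}\le2\min(n,N-n),\qquad
\ip{\xi}{P^2\widehat\xi}=\sum v(1-v)\le\sum|z| .
\]
Therefore
\begin{equation}\label{W}
W=O(\min(n,N-n)),\qquad n^*=n+O(\eps W).
\end{equation}

\begin{prop}\label{H}
There are functions $H_+$ and $H_-$ of the configuration such that
\begin{gather}
\nabla_xH_\pm=\sigma(x)+O(\eps),\qquad H_\pm=n^*+O(\eps^2W),\label{H1}\\
\pm\Big(LH_\pm-\frac\theta2W\Big)\le C_0\eps\alpha W,\label{H2}
\end{gather}
where $C_0$ is an absolute constant.
\end{prop}

The proof uses the local covariance and the energy of $v$:
\begin{gather*}
K=P(\xi v)-v\,Pv,\qquad\Gamma(x)=\sum_yP(x,y)[v(y)-v(x)]^2,\\
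\mathcal E=\frac12\sum_x\Gamma(x)=\ip{v}{(I-P)v}.
\end{gather*}

\begin{lem}\label{ident}
We have $K^2\le\Gamma$, $(Pv-v)^2\le\Gamma$, and
\[
\ip zK=\ip z\Gamma,\qquad\ip vK=\ip{z}{v\,Pv},\qquad\ip{z}{Pv}=\mathcal E .
\]
\end{lem}

\begin{proof}
We can write $K(x)=\sum_yP(x,y)[\xi(y)-v(x)][v(y)-v(x)]$. The two bounds then follow from the Cauchy--Schwarz inequality. The same formula gives
\[
K(x)-\Gamma(x)=\sum_yP(x,y)z(y)[v(y)-v(x)],
\]
so $\ip{z}{K-\Gamma}=0$ by antisymmetry in $(x,y)$. Since $P$ is symmetric, $\ip vK=\ip{Pv}{\xi v}-\ip{v}{v\,Pv}=\ip z{v\,Pv}$. Finally, $\ip z{Pv}=\ip{v-Pv}{v}=\mathcal E$.
\end{proof}

\begin{lem}\label{cubic}
Let
\[
\Psi=\frac14\sum_x\xi(x)v(x)^2+\frac1{12}\sum_xv(x)^3,\qquad Q=\frac12\sum_xv(x)^2+a\Psi .
\]
Then $\nabla_x\Psi$ and $\nabla_xQ$ are $O(1)$, and
\begin{align}
L\Psi&=\ip{J}{v\,Pv}+O\big(\mathcal E+(\alpha+k^{-1})W\big),\label{LPsi}\\
LQ&\le-\tfrac14\mathcal E+O\big((\alpha+k^{-1})W\big).\label{LQ}
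\end{align}
\end{lem}

\begin{proof}
Put $D=1+aPv$. Replacing $F$ by $1+av$, $R$ by $P$ and $\lambda$ by $1$ in \eqref{J} gives
\[
J_0(x)=\frac1{D(x)}\sum_yP(x,y)[1+av(y)][\xi(y)-\xi(x)]=-z(x)+\frac{aK(x)}{D(x)}.
\]
Note that $|J_0|\le1$. Since $|\kappa|\le\alpha$ and $(1-\lambda)\eps\le\eps/k\le\alpha$, we have $F=1+av+O(\alpha)$ and $RF=D+O(\alpha)$. Thus
\begin{equation}\label{JJ0}
J=\lambda J_0+O(\alpha|z|).
\end{equation}

A flip at $x$ leaves $v(x)$ unchanged and adds $\sigma(x)/k$ to $v$ at each of the $k$ neighbors of $x$. Hence
\begin{align*}
\nabla_x\Big(\frac12\sum v^2\Big)&=\sigma(x)Pv(x)+\frac1{2k},\\
\nabla_x\Psi&=\sigma(x)\big[\tfrac14v^2+\tfrac12P(\xi v)+\tfrac14P(v^2)\big](x)+O(k^{-1})\\
&=\sigma(x)\,[v\,Pv+Y](x)+O(k^{-1}),
\end{align*}
where $Y=\frac12K+\frac14\Gamma$. In particular the increments are bounded. By Lemma~\ref{ident},
\[
\ip{J_0}{Y}=-\tfrac12\ip z\Gamma+\tfrac a2\ip{K/D}{K}+\tfrac14\ip{J_0}{\Gamma}=O(\mathcal E).
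\]
With \eqref{JJ0} this gives $\ip JY=O(\mathcal E+\alpha W)$, and \eqref{LPsi} follows.

The same formulas give
\[
LQ=\lambda\ip{J_0}{(1+av)Pv}+O\big(\eps\mathcal E+(\alpha+k^{-1})W\big).
\]
Since $(1+av)Pv=vD+(Pv-v)$, Lemma~\ref{ident} yields
\begin{align*}
\ip{J_0}{(1+av)Pv}&=-\ip z{Pv}-a\ip z{v\,Pv}+a\ip Kv+a\ip{K/D}{Pv-v}\\
&=-\mathcal E+O(\eps\mathcal E),
\end{align*}
because the two middle terms cancel. As $\lambda\ge\frac12$, this proves \eqref{LQ}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{H}]
We have $f=av+O(\alpha)$ and $Rf=aPv+O(\alpha)$, so $f\,Rf=a^2v\,Pv+O(\eps\alpha)$. Also $\eps^2(\alpha+k^{-1})\le2\eps\alpha$ by \eqref{scales}. Hence \eqref{exact} and \eqref{LPsi} give
\[
L(\Phi+a^2\Psi)=\frac\theta2W+O(\eps^2\mathcal E+\eps\alpha W).
\]
Put $\Phi_\pm=\Phi+a^2\Psi\pm C_1\eps^2Q$. If the absolute constant $C_1$ is large, then \eqref{LQ} absorbs the term $\eps^2\mathcal E$, and
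\[
\pm\Big(L\Phi_\pm-\frac\theta2W\Big)\le O(\eps\alpha W).
\]
By \eqref{inc} and Lemma~\ref{cubic}, $\nabla_x\Phi_\pm=\sigma(x)+O(\eps)$.

It remains to normalize. The rows of $M$ sum to $2(a-\kappa)$, so $\Phi=(1+a-\kappa)n+(n^*-n)$. Since $v=\xi-z$ and $\xi^2=\xi$, we have $\Psi=n/3+O(W)$ and $\sum v^2=n+O(W)$. Thus
\[
\Phi_\pm=\mu_\pm n+(n^*-n)+O(\eps^2W),
\]
where $\mu_\pm=1+O(\eps)$ does not depend on $\xi$. By \eqref{W} and $|\theta|\le2\alpha$, the functions $H_\pm=\Phi_\pm/\mu_\pm$ satisfy \eqref{H1} and \eqref{H2}.
\end{proof}

\section{Uniform approximations}\label{S4}

\subsection{Proof of Theorem~\ref{T1}}
By \eqref{H1}, $H_\pm(\mathbf 0)=0$, and $H_\pm(\mathbf 1)=N$ if $N<\infty$. Adding a cooperator increases $H_\pm$ by at least $\frac12$. Hence $|\xi|/2\le H_\pm\le N$.

Assume that $|t|\le3\alpha$, and also that $t>0$ if $N=\infty$. Then $g_t'>0$ and $g_t''=-tg_t'$. For $u=\pm1+O(\eps)$, Taylor's formula gives
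\begin{align*}
g_t(y+u)-g_t(y)&=g_t'(y)\Big[u-\frac t2u^2+O(t^2)\Big]\\
&=g_t'(y)\Big[u-\frac t2+O(\eps\alpha)\Big].
\end{align*}
Consequently
\[
L[g_t(H_\pm)]=g_t'(H_\pm)\Big[LH_\pm-\frac t2W+O(\eps\alpha W)\Big].
\]
Let $\theta_\pm=\theta\pm C_2\eps\alpha$, where $C_2\ge2C_0$ is a large absolute constant and $C_2\eps_0\le1$. By \eqref{H2}, $g_{\theta_-}(H_-)$ is a bounded submartingale along the jump chain, and $g_{\theta_+}(H_+)$ is a bounded supermartingale. If $N<\infty$, the chain is absorbed at $\mathbf 0$ or $\mathbf 1$, and so
\begin{equation}\label{sandwich}
g_{\theta_-}(H_-(\xi))\le\rho(\xi)\le g_{\theta_+}(H_+(\xi)).
\end{equation}

Now let $N=\infty$. Every finite nonempty set of cooperators has a member adjacent to a defector. So from a state with at most $n$ cooperators, the chain reaches $\mathbf 0$ within $n$ jumps with probability bounded below in terms of $n$ and $k$. Hence almost surely it either reaches $\mathbf 0$ or has $|\xi_s|\to\infty$. This proves each inequality in \eqref{sandwich} when the corresponding $\theta_\pm$ is positive. If $\theta_-\le0$, the lower bound is trivial. If $\theta_+\le0$, then $H_+$ is a nonnegative supermartingale by \eqref{H2}. It cannot tend to infinity, so $\rho(\xi)=0$.

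Thus \eqref{sandwich} always holds. The theorem follows from \eqref{W}, \eqref{H1} and the intermediate value theorem, applied on the segment joining $(\theta_-,H_-(\xi))$ to $(\theta_+,H_+(\xi))$. \qed

\subsection{Proof of Corollary~\ref{C1}}
We first claim that for all real $t$ and all $y\in[0,N]$,
\begin{equation}\label{gexp}
\Big|g_t(y)-\frac yN-\frac{t\,y(N-y)}{2N}\Big|\le\frac{t^2}2\,y(N-y).
\end{equation}
On $[0,N]$, the function $g_t'$ has mean $1/N$ and total variation $|t|$, so $|g_t'-1/N|\le|t|$. The function inside the absolute value in \eqref{gexp} vanishes at $0$ and $N$. Its second derivative is $-t(g_t'-1/N)$, which is at most $t^2$ in absolute value. This proves the claim.

Put $m=n(N-n)/N$, so that $\min(n,N-n)\le2m$. For $y=H_\pm(\xi)$, \eqref{W} and \eqref{H1} give $y=n^*+O(\eps^2m)$ and $y(N-y)/N=m(1+O(\eps))$. Under $\mathbf u_n$, the mean of $\xi(x)\widehat\xi(x')$ is $m/(N-1)$ for $x\ne x'$. Hence the mean of $n^*/N$ is $n/N-m\theta_N/2$, where
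\[
\theta_N=\frac{2(a-\kappa)-\theta}{N-1}=\theta-\Delta=O(\eps/N).
\]
Averaging \eqref{gexp}, we obtain
\begin{equation}\label{avg}
\int g_t(H_\pm)\,d\mathbf u_n=\frac nN+\frac m2\Big[t-\theta_N+O\Big(\frac{\eps^2}N+\eps|t|+t^2N\Big)\Big].
\end{equation}
Part (1) follows from \eqref{sandwich} by taking $t=\theta_\pm$, since $\eps\le k\alpha\le N\alpha$.

For (2), take $t=\theta_N+C_3\eps^2/N$ with $C_3\eps_0\le1$. Then $t=O(\eps/N)$, and the error in \eqref{avg} is $O(\eps^2/N)$ with a constant independent of $C_3$. Fix $C_3$ so large that the right side of \eqref{avg} exceeds $n/N$. If $\Delta>(C_2+C_3)\eps\alpha$, then $t\le\theta_-$, because $\eps/N\le\alpha$. Now $g_t(y)$ is nondecreasing in $t$, being the distribution function of the density proportional to $e^{-ty}$ on $[0,N]$. So \eqref{sandwich} gives $\rho(\mathbf u_n)>n/N$. For negative $\Delta$, use $t=\theta_N-C_3\eps^2/N$ and the upper bound in \eqref{sandwich}. \qed

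\subsection{Proof of Corollary~\ref{C2}}
If $N\ge Ck/\gamma$ with $C$ large, then $|\theta_N|=O(k\alpha/N)\le|\theta|/2$. So $\Delta$ has the sign of $\theta$ and $|\Delta|\ge\gamma\alpha/2$, and (1) follows from Corollary~\ref{C1}(2).

For (2), Theorem~\ref{T1} gives $\rho=g_t(y)$ with $t=\theta(1+O(\eps/\gamma))$ and $y=1+O(\eps)$. For $\theta>0$, use the fact that the derivative of $\log(1-e^{-u})$ with respect to $\log u$ lies in $[0,1]$. For $\theta<0$, use $g_t(y)\le e^{-|t|(N-y)}$. \qed

\section{Proof of Theorem~\ref{T2}}\label{S5}

Here $R=P$. Near $b=kc$, the last term of \eqref{exact} becomes the leading one. With $B=kP-I$, it is approximately $-\kappa^2T$, where
\[
T(\xi)=\ip{(P-I)\xi}{B\xi\;PB\xi}=\sum_{o}\sum_{x,y,u}\tau_o(x,y,u)\,\xi(x)\xi(y)\xi(u)
\]
and $\tau_o(x,y,u)=(P-I)(o,x)\,B(o,y)\,(PB)(o,u)$. As in the low-density analysis of \cite{CDP}, its effect on a rare type is governed by coalescence probabilities.

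On the $k$-regular tree, let $\chi(x,y,u)$ be the probability that rate-one coalescing random walks started at $x,y,u$ eventually all coalesce. Set
\[
\Lambda=\sum_{x,y,u}\tau_o(x,y,u)\,\chi(x,y,u).
\]

\begin{lem}\label{Lambda}
With $p=1/(k-1)$, we have $\Lambda=p/9+O(p^2)$ as $k\to\infty$.
\end{lem}

\begin{proof}
Two walks at distance $d$ meet with probability $p^d$. In general, let $\ell$ be the number of edges of the subtree spanned by the walks. While positive, $\ell$ increases by one at rate at least $2(k-1)/k$, and decreases by one at rate at most $3/k$. Hence $\chi\le(3p/2)^\ell$.

Let $\chi_{11}$ and $\chi_{12}$ be the values of $\chi$ for three points on a path with gaps $1,1$ and $1,2$, respectively. Condition on the first jump, and apply the last bound to the jumps that do not decrease $\ell$ and do not merge two walks. For $\chi_{12}$ we also apply it to the jump of the middle walk onto its neighbor, which leaves $\ell=3$. We get
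\begin{align*}
\chi_{11}&=\frac2{3k}(p+p^2)+O(p^3)=\frac23p^2+O(p^3),\\
\chi_{12}&=\frac1{3k}(p^2+\chi_{11})+O(p^4)=\frac59p^3+O(p^4).
\end{align*}
Let $[ijl]$ be the mean of $\chi$ at the endpoints of three independent simple random walks from $o$ with $i$, $j$ and $l$ steps. Expanding $\tau_o$ gives
\[
\Lambda=k^2[112]-k[111]-k(k+1)[012]+(k+1)[011]+k[002]-[001].
\]
Listing the possible relative positions of the endpoints, we find
\begin{align*}
[001]&=p,\qquad[002]=\frac1k+\frac{k-1}kp^2=p,\qquad[111]=\frac1{k^2}+O(p^3),\\
[011]&=\frac pk+\frac{k-1}k\chi_{11}=\frac53p^2+O(p^3),\\
[012]&=\frac pk+\frac{k-1}{k^2}\chi_{11}+\frac{(k-1)^2}{k^2}\chi_{12}=\frac pk+\frac{11}9p^3+O(p^4),\\
[112]&=\frac1k[011]+\frac{k-1}{k^3}\,p+O(p^4)=\frac83p^3+O(p^4).
\end{align*}
In the last line, the first term comes from the two-step walk returning to $o$. The second comes from all three walks taking the same first step, without a return. Every other case has $\ell=4$, or has $\ell=3$ and probability $O(p)$. Since $kp=1+p$,
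\[
\Lambda=\tfrac83p-p-\big(1+2p+\tfrac{11}9p\big)+\tfrac53p+(1+p)-p+O(p^2)=\tfrac19p+O(p^2).\qedhere
\]
\end{proof}

Fix $k$ so large that $\Lambda>0$, with $k-1$ a prime congruent to $1$ modulo $4$. Lubotzky, Phillips and Sarnak \cite{LPS} construct finite connected $k$-regular Cayley graphs $G_j$ whose girths tend to infinity and whose second largest adjacency eigenvalues are at most $2\sqrt{k-1}$. Thus $I-P$ has spectral gap at least $\beta=1-2\sqrt{k-1}/k>0$. For the rest of this section, constants may depend on $k$ but not on $j$.

Let $T_s(\xi)=\E^0_\xi[T(\xi_s)]$, where $\E^0$ refers to the voter model ($w=0$). By duality with coalescing random walks $(X^x_s)$ \cite[Chapter V]{L},
\begin{equation}\label{dual}
T_s(\xi)=\sum_o\sum_{x,y,u}\tau_o(x,y,u)\,\E\big[\xi(X^x_s)\xi(X^y_s)\xi(X^u_s)\big].
\end{equation}

\begin{lem}\label{low}
There are $s_0>0$ and $\nu\in(0,1)$ such that, for all large $j$, we have $T_{s_0}(\xi)\ge\Lambda|\xi|/2$ whenever $|\xi|\le\nu N_j$.
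\end{lem}

\begin{proof}
Split \eqref{dual} according to whether the three walks have all coalesced by time $s$. The coalesced part is linear in $\xi$ and invariant under the automorphisms of $G_j$. By transitivity it equals $\Lambda_{j,s}|\xi|$, where
\[
\Lambda_{j,s}=\sum_{x,y,u}\tau_o(x,y,u)\,\mathbb P(X^x_s=X^y_s=X^u_s).
\]
As the girth diverges, $\lim_{s\to\infty}\lim_{j\to\infty}\Lambda_{j,s}=\Lambda$.

Let $v_s=e^{s(P-I)}\xi$. Two walks are independent until they meet, so
\[
\E[\xi(X_s^x)\xi(X_s^y);X^x_s\ne X^y_s]\le v_s(x)v_s(y).
\]
The kernel $\tau_o$ is bounded and supported within distance two of $o$. Hence the remaining part of \eqref{dual} is $O(\ip{v_s}{v_s})$. By the spectral gap,
\[
\ip{v_s}{v_s}\le\big(|\xi|/N_j+e^{-2\beta s}\big)|\xi| .
\]
Now choose $s_0$ large, then $j$ large and $\nu$ small.
\end{proof}

Discard finitely many $G_j$, so that Lemma~\ref{low} applies and $\nu N_j\ge1$. Consider parameters $a,\kappa$, of either sign, with $\kappa\neq0$ small and
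\begin{equation}\label{window}
|\theta|=|a/k-\kappa|\le\Lambda\kappa^2/12 .
\end{equation}
Then $f=\kappa B\xi+O(\kappa^2)$, $J=-z+O(|\kappa z|)$ and $W\le3|\xi|$. So \eqref{exact} becomes
\[
L\Phi=\frac\theta2W-\kappa^2T+O(|\kappa|^3|\xi|).
\]
Let $U=\int_0^{s_0}T_s\,ds$. The voter generator $L^0$ satisfies $L^0U=T_{s_0}-T$. The transition kernel of each walk is doubly stochastic, so \eqref{dual} gives $\nabla_xU=O(1)$. By \eqref{q}, it follows that $(L-L^0)U=O(|\kappa||\xi|)$.

Put $H=\Phi-\kappa^2U$. For $|\xi|\le\nu N_j$ and $\kappa$ small, Lemma~\ref{low} and \eqref{window} give
\[
LH=\frac\theta2W-\kappa^2T_{s_0}+O(|\kappa|^3|\xi|)\le-\frac\Lambda4\kappa^2|\xi| .
\]
Moreover $H(\mathbf 0)=0$ and $\nabla_xH=\sigma(x)+O(|\kappa|)$, so $|\xi|/2\le H\le2|\xi|$ and $|\nabla_xH|\le2$. Take $t=\Lambda\kappa^2/48$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
\[
Le^{tH}\le e^{tH}\big(t\,LH+12t^2|\xi|\big)\le0\qquad\text{when }|\xi|\le\nu N_j .
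\]
By optional stopping, the progeny of a single cooperator ever exceeds $\nu N_j$ with probability at most $e^{2t-t\nu N_j/2}\le2e^{-\Lambda\nu\kappa^2N_j/96}$.

Finally, let $c=1$ and $|b-k|\le Aw$, with $A$ and $w$ small. Then $\kappa=\delta k$ and $|\theta|\le A\delta^2$. So \eqref{window} holds both for $(a,\kappa)$ and for the parameters $(a',\kappa')$ in \eqref{swap}, and $|\kappa|,|\kappa'|\ge w$. Applying the last bound to $\xi$ and to $\widehat\xi$ proves the theorem. \qed

\section{Proof of Theorem~\ref{T3}}\label{S6}

We treat the first case and obtain $16$ in place of $32$. The second case then follows from \eqref{swap}, which multiplies $\theta(x)$ by $-1/(1+a-\kappa)$. Note that $\vartheta\le2\eps$.

Let $\V_0$ be a finite nonempty set of vertices, and let $\psi(x)=e^{-r\,d(x,\V_0)}$. This function is summable for every $r>0$. We have $\pi(x)|z(x)|=\sum_y\omega(x,y)|\xi(x)-\xi(y)|$. Using \eqref{q} and then symmetrizing in $(x,y)$, we get
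\begin{align*}
&\sum_x\psi(x)\pi(x)\theta(x)q(x)\\
&\qquad=\lambda\sum_{x,y}\omega(x,y)|\xi(x)-\xi(y)|\,\psi(x)\frac{\theta(x)+\theta(y)}2+O\big((\eps^2+r)W^\psi\big)\\
&\qquad\ge\big(\vartheta-O(\eps^2+r)\big)W^\psi .
\end{align*}
Take $r$ to be a small absolute multiple of $\vartheta$. If $\vartheta>C\eps^2$ with $C$ large, \eqref{Lpsi} gives
\begin{equation}\label{sub}
L\Phi^\psi\ge\frac\vartheta4W^\psi .
\end{equation}

Since $\Phi^\psi$ is bounded, \eqref{sub} implies $\E\int_0^\infty W^\psi(\xi_s)\,ds<\infty$. Hence every vertex has a finite expected number of flips, and all flip rates vanish in the limiting configuration. By connectivity, the limit is $\mathbf 1$ or $\mathbf 0$.

As $\psi\pi\le1$, \eqref{inc} gives $(\nabla_x\Phi^\psi)^2\le2\psi(x)\pi(x)$. So for $t=\vartheta/8$,
\[
Le^{-t\Phi^\psi}\le e^{-t\Phi^\psi}\Big(-\frac{t\vartheta}4+2t^2\Big)W^\psi=0 .
\]
The function $\Phi^\psi$ is continuous and vanishes at $\mathbf 0$. Therefore the probability of converging to $\mathbf 0$ is at most $e^{-t\Phi^\psi(\xi)}$. Finally, $\Phi^\psi(\xi)\ge\frac12\sum_{x\in\V_0}\pi(x)\xi(x)$, and we let $\V_0$ increase to $\V$. \qed

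\begin{rmk}\label{tree}
Corollary~\ref{C3} fails on the $k$-regular tree for $k\ge3$. The function $h(x)=(k-1)^{-d(o,x)/2}$ satisfies $Ph\le(2\sqrt{k-1}/k)h$, and $2\sqrt{k-1}/k<1$. By \eqref{q},
\[
J\le\lambda\big[(1+C\eps)P\xi-(1-C\eps)\xi\big].
\]
So for small $w$, $\E\ip h{\xi_s}$ decays exponentially whenever $\ip h{\xi_0}<\infty$. This condition holds for sufficiently sparse infinite sets of cooperators, which therefore do not take over. On the other hand, if $\theta>0$, a single cooperator survives with positive probability by Corollary~\ref{C2}.
\end{rmk}

\end{document}
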